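# Optimal temperature threshold and logarithmic mixing for Gibbs measures on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin dynamics is studied on a compact Riemannian manifold, for a potential with strict saddles and a single orbit of local minima under an isometric group action. A dimension-free Poincaré inequality for invariant functions is shown to hold once the inverse temperature $\beta$ is linear in the dimension, together with a log-Sobolev inequality on the whole manifold with inverse constant $O(\beta)$. No symmetric-space structure, injectivity radius bound or isolation of critical points is needed, and the action need not be free. For Morse potentials with one local minimum, the mixing time from any starting point is $O(\log\beta)$, again above a linear threshold. The threshold and both orders in $\beta$ are optimal.

## 1 Introduction

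Let $F$ be a smooth function on a closed connected Riemannian manifold $(M,g)$ of dimension $d$, normalized so that $\min F=0$. Sampling from the Gibbs distribution
$$d\nu\propto e^{-\beta F}\,d\mathrm{Vol}_g$$
is a basic task in statistical physics and constrained optimization. A standard tool is the Langevin diffusion $X_t$, with generator $\mathrm L=\beta^{-1}\Delta-\langle\nabla F,\nabla\,\cdot\,\rangle$. At low temperature, spurious local minima make it exponentially slow. We ask how large $\beta$ must be for their absence to guarantee rapid mixing, and how fast the mixing then is.

For a fixed Morse function, Menz and Schlichting [16] determined the behavior of the Poincaré and log-Sobolev constants as $\beta\to\infty$. Polyak–Łojasiewicz landscapes are treated in [7, 11]. Bounds polynomial in the dimension in the presence of saddles were obtained by Li and Erdogdu [14] on products of spheres, for $\beta\gtrsim d^3$. They suggested that $\beta\gtrsim d$ should suffice.

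The closest work is that of Capel, Castrillón López, Iblisdir, Lucia, Páez Velasco and Pérez García [6]. They consider a free isometric action of a group $G$ whose orbits are totally geodesic with non-negative Ricci curvature. They assume that $M/G$ is a symmetric space on which the critical points are isolated. For $\beta\gtrsim\dim(M/G)^8$, they obtain inverse log-Sobolev constants $O(\beta)$ on $M/G$ and $O(\beta^2)$ on $M$. They expect the symmetric-space and isolation hypotheses to be removable.

Escape from a saddle in logarithmic time is classical in fixed dimension [13]. In high dimension, Gheissari, Grant and Yu [10] proved logarithmic mixing from symmetric initial laws for a spiked quadratic potential on the sphere.

### 1.1 Main results

We write $H=\nabla^2F$, and $\|\cdot\|$ for the operator norm.

**Assumption 1.1 (Symmetry).** A compact connected Lie group $G$, possibly trivial, acts smoothly and isometrically on $M$ and preserves $F$.

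**Assumption 1.2 (Curvature and smoothness).** For constants $K,R,A_2,A_3\ge0$,
$$\sec\le K,\qquad \mathrm{Ric}\ge-R\,g,\qquad \|H\|\le A_2,\qquad\|\nabla_vH\|\le A_3|v|.$$

Such constants always exist. The substantive hypothesis is the strict saddle property of [9], taken modulo $G$.

**Assumption 1.3 (Strict saddles).** There are $\varepsilon>0$ and $0<\lambda\le A_2$ such that each connected component of $\{|\nabla F|<\varepsilon\}$ is either

- a *saddle region*, where $\lambda_{\min}(H)\le-\lambda$ at every point, or
- a *well*, where $H(w,w)\ge\lambda|w|^2$ at every point $x$, for all $w$ orthogonal to the orbit $Gx$.

Our threshold is
$$\beta_*:=d\left(\frac{A_2^2}{\lambda\varepsilon^2}+\frac{A_3^2}{\lambda^3}+\frac K\lambda\right)+\frac R\lambda .$$

**Theorem 1.4 (Main result 1, informal version).** *Suppose that Assumptions 1.1–1.3 hold, that the local minima form one orbit, and that $\beta\ge1000\beta_*$. Then the spectral gap on invariant functions is at least $\lambda\big(1-4(\beta_*/\beta)^{1/3}\big)$, and $\nu$ satisfies a log-Sobolev inequality on $M$ with inverse constant $O(\beta)$.*

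With $m$ orbits of local minima, the same lower bound holds for the $(m+1)$-th invariant eigenvalue.

The order $\beta$ of the inverse log-Sobolev constant cannot be lowered. The actual mixing time is nevertheless much smaller when the critical points are non-degenerate.

**Assumption 1.5 (Morse landscape).** There is $\Lambda\ge2$ such that:

- (a) $A_2,A_3\le\Lambda$ and $|\sec|\le\Lambda$.
- (b) The critical set $\mathcal C$ is finite, it contains exactly one local minimum $x^*$, and $|\nabla F|\ge\operatorname{dist}(\cdot,\mathcal C)/\Lambda$.
- (c) For $y\in\mathcal C$, the matrix $g(z)$ of $\exp_y^*g$ in orthonormal coordinates on $T_yM$ satisfies $\|\partial_ug(z)\|\le\Lambda$ and $\|\partial_u\partial_wg(z)\|\le\Lambda$ for all unit $u,w$ and $|z|\le1/(2\Lambda)$.

Every Morse function with one local minimum satisfies this for some $\Lambda$.

**Theorem 1.6 (Main result 2, informal version).** *Under Assumption 1.5, if $\beta\ge\mathrm{poly}(\Lambda)\,d$, the worst-case mixing time is at most $\mathrm{poly}(\Lambda)(1+\max F)\log\beta$.*

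Both results apply under the hypotheses of [6] (Corollary 5.1). With $n=\dim(M/G)$ and the other parameters fixed, the comparison is as follows.

| | [6] | This work |
|---|---|---|
| Threshold for $\beta$ | $n^8$ | $n$ |
| Inverse log-Sobolev constant on $M$ | $\beta^2$ | $\beta$ |
| Mixing time on $M/G$ | $\beta\log\beta$ (uniform start) | $\log\beta$ (any start) |
| Mixing time on $M$ (uniform start) | $\beta^2\log\beta$ | $\log\beta$ |

Every entry of the last column is optimal. We do not claim optimal dependence on the remaining parameters, and we prove logarithmic mixing only under Assumption 1.5.

### 1.2 Structure of the text

- Section 2 proves the Poincaré inequality. The Lyapunov functions built around each saddle in [6, 14] are replaced by one global inequality, Proposition 2.3, which uses no coordinates.
- Section 3 passes to arbitrary functions and to log-Sobolev inequalities, proving Theorem 1.4.
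- Section 4 proves Theorem 1.6.
- Section 5 specializes both results to the setting of [6].
- Section 6 gives the matching lower bounds.

## 2 Poincaré inequality for invariant functions

For Lipschitz $f$, put $\mathcal E(f)=\beta^{-1}\int|\nabla f|^2d\nu$ and $\|f\|_2^2=\int f^2d\nu$. In the normalization of [6], $\mathrm{PI}(\kappa)$ and $\mathrm{LSI}(\alpha)$ read
$$\operatorname{Var}_\nu(f)\le\frac1\kappa\,\mathcal E(f),\qquad\operatorname{Ent}_\nu(f^2)\le\frac2\alpha\,\mathcal E(f).$$

**Theorem 2.1.** *Suppose that Assumptions 1.1–1.3 hold and $\beta\ge1000\beta_*$. Then the number $m$ of orbits of local minima is finite. On $G$-invariant functions, $-\mathrm L$ has at most $m$ eigenvalues, counted with multiplicity and including $0$, below*
$$\kappa_\beta:=\lambda\big(1-4(\beta_*/\beta)^{1/3}\big)\ge\tfrac35\lambda .$$
*Moreover, the union of the wells has $\nu$-measure at least $1-30\beta_*/\beta$.*

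We bound $\mathcal E$ separately where the gradient is large, in the saddle regions, and in the wells.

### 2.1 Two Hardy inequalities

The first inequality is standard.

**Lemma 2.2.** *For Lipschitz $f$, $\ \mathcal E(f)\ge\int\big(\frac\beta4|\nabla F|^2-\frac12\Delta F\big)f^2d\nu$.*

*Proof.* Expand $\int|\nabla f-\frac\beta2f\nabla F|^2d\nu\ge0$ and integrate the cross term by parts. ∎

The second says that a negative Hessian eigenvalue costs Dirichlet energy, up to an error governed by $d/\beta$.

**Proposition 2.3.** *Under Assumption 1.2, for all $\beta,\delta>0$ and Lipschitz $f$,*
$$\mathcal E(f)\ge\int\left(-\lambda_{\min}(H)-\delta-\frac d\beta\Big(\frac{4A_3^2}{\delta^2}+K\Big)\right)f^2\,d\nu .$$

The proof uses two lemmas. The first is a weighted form, for symmetric tensors, of the classical Bochner–Yano integral formula [19]. For tensors, $|\cdot|$ is the Hilbert–Schmidt norm.

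**Lemma 2.4.** *Every smooth field $S$ of symmetric endomorphisms of $TM$ satisfies*
$$\int\Big(|\nabla S|^2+\beta\operatorname{tr}(HS^2)+dK|S|^2\Big)d\nu\ge0 .$$

*Proof.* We use orthonormal frames and sum over repeated indices. Put $Y_a=\nabla_iS_{ia}-\beta(\nabla_iF)S_{ia}$. Integrating by parts, commuting derivatives, and integrating by parts again gives
$$\begin{aligned}\int|Y|^2d\nu&=-\int S_{ja}\Big(\nabla_j\nabla_iS_{ia}-\beta H_{ij}S_{ia}-\beta(\nabla_iF)\nabla_jS_{ia}\Big)d\nu\\&=\int\Big(\nabla_iS_{ja}\nabla_jS_{ia}+\beta\operatorname{tr}(HS^2)+S_{ja}[\nabla_i,\nabla_j]S_{ia}\Big)d\nu .\end{aligned}$$
The first term is at most $|\nabla S|^2$ by Cauchy–Schwarz. For the last term, $[\nabla_i,\nabla_j]S=[\mathcal R(e_i,e_j),S]$, where $\mathcal R$ is the curvature tensor. In an eigenbasis of $S$ with eigenvalues $s_i$, that term equals
$$\sum_{i\ne j}s_j(s_j-s_i)\sec(e_i,e_j)=\frac12\sum_{i\neq j}(s_i-s_j)^2\sec(e_i,e_j)\le dK|S|^2 .\qquad∎$$

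We would like $S$ to be $f$ times the projection onto the lowest eigenvector of $H$, but this projection may be discontinuous. We use a normalized resolvent instead. This device comes from spectral sparsification: it is the $\ell_{1/2}$ regularization of Allen-Zhu, Liao and Orecchia [1], related to the barrier method of [3].

**Lemma 2.5.** *For each $\delta>0$ there is a smooth field $\Phi$ of symmetric endomorphisms with*
$$|\Phi|=1,\qquad\operatorname{tr}(H\Phi^2)\le\lambda_{\min}(H)+\delta,\qquad|\nabla\Phi|^2\le4dA_3^2/\delta^2 .$$

*Proof.* At each point, $\mu\mapsto\operatorname{tr}(H-\mu)^{-2}$ increases from $0$ to $\infty$ on $(-\infty,\lambda_{\min}(H))$, with positive derivative. So there is a unique function $\mu<\lambda_{\min}(H)$ for which $B=(H-\mu)^{-1}$ satisfies $|B|^2=d/\delta^2$. It is smooth by the implicit function theorem. Set $\Phi=B/|B|$. Then
$$\operatorname{tr}(H\Phi^2)=\mu+\frac{\operatorname{tr}B}{|B|^2}\le\mu+\frac{\sqrt d}{|B|}\le\lambda_{\min}(H)+\delta .$$

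Next, $\nabla_vB=-B(\nabla_vH-\partial_v\mu)B$. Since $|B|$ is constant,
$$\partial_v\mu=\operatorname{tr}(B^3\nabla_vH)/\operatorname{tr}B^3.$$
As $B>0$, this gives $|\partial_v\mu|\le A_3|v|$. Let $\omega_a$ be the eigenvalues of $B$ at a given point. In an eigenbasis, the $(a,c)$ entry of $\nabla_vB$ is a linear form in $v$ of norm at most $2A_3\omega_a\omega_c$. Summing the squares of these norms yields $|\nabla B|^2\le4A_3^2|B|^4$. Divide by $|B|^2$. ∎

*Proof of Proposition 2.3.* By density we may take $f$ smooth. Apply Lemma 2.4 to $S=f\Phi$. Since $|\Phi|=1$, we have $|\nabla S|^2=|\nabla f|^2+f^2|\nabla\Phi|^2$. Insert the bounds of Lemma 2.5 and divide by $\beta$. ∎

### 2.2 Local Poincaré inequality in a well

We work on sublevel sets of $F$, so no convexity radius appears. Put $s=\varepsilon^2/(4A_2)$.

**Lemma 2.6.** *A well $\Omega$ contains exactly one critical orbit $O$, which consists of local minima. On $\Omega$,*
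$$2\lambda\,(F-F(O))\le|\nabla F|^2\le2A_2\,(F-F(O)).\tag{2.1}$$
*Let $U=\{x\in\Omega:F(x)-F(O)\le s\}$. Every invariant Lipschitz $f$ with $\int_Uf\,d\nu=0$ satisfies*
$$\frac1\beta\int_U|\nabla f|^2d\nu\ge\Big(\lambda-\frac R\beta\Big)\int_Uf^2d\nu .\tag{2.2}$$

*Proof.* The set $\Omega$ is invariant because $G$ is connected. Gradients of invariant functions are orthogonal to the orbits. Hence, along the flow $\dot x=-\nabla F$ in $\Omega$,
$$-2A_2|\nabla F|^2\le\tfrac d{dt}|\nabla F|^2=-2H(\nabla F,\nabla F)\le-2\lambda|\nabla F|^2 .$$
Each flow line therefore stays in $\Omega$, has finite length, and converges to a critical point of $\Omega$.

At such a point, $H$ is positive definite normal to the orbit. The orbit is thus a non-degenerate critical manifold of local minima, and its basin of attraction is open. These basins partition the connected set $\Omega$, so there is only one. Now (2.1) follows from $F(x)-F(O)=\int_0^\infty|\nabla F(x_t)|^2dt$ and the differential inequality.

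By (2.1), $|\nabla F|^2\le\varepsilon^2/2$ on $U$. So $U$ is compact, and its boundary is a regular level set with outward normal $N=\nabla F/|\nabla F|$. The flow joins each point of $U$ to $O$ within $U$, so $U$ is connected.

The Neumann realization of $\mathrm L$ on $U$ commutes with $G$. It suffices to consider a non-constant invariant Neumann eigenfunction, $\mathrm Lu=-\kappa u$. On $\partial U$, differentiate $\langle\nabla u,\nabla F\rangle=0$ along the tangent vector $\nabla u$. This gives
$$\tfrac12\partial_N|\nabla u|^2=-H(\nabla u,\nabla u)/|\nabla F|\le0.$$
Now integrate Bochner's formula
$$\tfrac\beta2\mathrm L|\nabla u|^2=|\nabla^2u|^2-\beta\kappa|\nabla u|^2+(\mathrm{Ric}+\beta H)(\nabla u,\nabla u)$$
over $U$. We obtain $0\ge(\beta\lambda-R-\beta\kappa)\int_U|\nabla u|^2d\nu$, so $\kappa\ge\lambda-R/\beta$. ∎

### 2.3 Proof of Theorem 2.1

Saddle regions contain no local minima, so by Lemma 2.6 there are exactly $m$ wells. Only finitely many components of $\{|\nabla F|<\varepsilon\}$ meet the compact critical set, so $m<\infty$.

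We combine the three estimates by IMS localization [17]. Let $\chi(t)=\min\{1,(2t-1)_+\}$ and define
$$\theta=\begin{cases}\frac\pi2\,\chi(|\nabla F|/\varepsilon)&\text{in the saddle regions},\\[2pt]\frac\pi2\,\chi\big(\sqrt{(F-F(O))/s}\,\big)&\text{in the well containing }O,\\[2pt]\frac\pi2&\text{elsewhere}.\end{cases}$$
This function is invariant and Lipschitz. By (2.1) and $\|H\|\le A_2$,
$$|\nabla\theta|^2\le\frac{2\pi^2A_2^2}{\varepsilon^2}\quad\text{a.e.},\qquad|\nabla F|^2\ge\frac{\lambda\varepsilon^2}{8A_2}\quad\text{on }\{\theta>0\}.$$

Given a Lipschitz $f$, let $f_0$ and $f_1$ be the parts of $f\cos\theta$ in the wells and in the saddle regions, and let $f_2=f\sin\theta$. Then $f^2=f_0^2+f_1^2+f_2^2$ and
$$\mathcal E(f)=\mathcal E(f_0)+\mathcal E(f_1)+\mathcal E(f_2)-\frac1\beta\int|\nabla\theta|^2f^2d\nu .$$
Write $b=\beta_*/\beta\le10^{-3}$. The definition of $\beta_*$ gives three bounds.

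- The subtracted term is at most $20b\lambda\|f\|_2^2$.
- By Lemma 2.2, $\mathcal E(f_2)\ge dA_2\big(\frac1{32b}-\frac12\big)\|f_2\|_2^2\ge\lambda\|f_2\|_2^2$.
- By Proposition 2.3 with $\delta=2b^{1/3}\lambda$, $\ \mathcal E(f_1)\ge\lambda(1-3b^{1/3}-b)\|f_1\|_2^2$.

Consequently,
$$\mathcal E(f)\ge\mathcal E(f_0)+\lambda(1-3b^{1/3}-b)\big(\|f\|_2^2-\|f_0\|_2^2\big)-20b\lambda\|f\|_2^2 .\tag{2.3}$$
Taking $f=1$ gives $1-\|f_0\|_2^2\le30b$, which proves the bound on the measure of the wells.

Now let $f$ be invariant, and impose the $m$ linear conditions $\int_\Omega f\cos\theta\,d\nu=0$, one for each well $\Omega$. In each well, $\cos\theta$ vanishes outside $U$. So (2.2) gives $\mathcal E(f_0)\ge\lambda(1-b)\|f_0\|_2^2$, and (2.3) yields
$$\mathcal E(f)\ge\lambda(1-3b^{1/3}-21b)\|f\|_2^2\ge\kappa_\beta\|f\|_2^2 .$$
The min-max principle concludes the proof. ∎

## 3 From invariant functions to a log-Sobolev inequality on $M$

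In [6] the Poincaré inequality is first lifted to $M$ and then upgraded, and each step costs a factor $\beta$. We upgrade first and lift afterwards, so that the two costs add.

**Lemma 3.1.** *Let $d\mu=e^{-V}d\mathrm{Vol}$ be a smooth probability measure on a closed manifold of diameter $D$, with $\nabla^2V+\mathrm{Ric}\ge-k$ and $k\ge0$. If a Lipschitz function $f$ satisfies $\operatorname{Var}_\mu(f)\le c\int|\nabla f|^2d\mu$, then*
$$\operatorname{Ent}_\mu(f^2)\le\Big(2D\sqrt c+c\big(\tfrac12kD^2+2\big)\Big)\int|\nabla f|^2d\mu .$$

*Proof.* This is the argument of [6, 14], applied to one function. The HWI inequality [18, Corollary 20.13] bounds the relative entropy with respect to $\mu$ by $W_2\sqrt I+\frac k2W_2^2$. Here $I$ is the Fisher information and $W_2\le D$ is the Wasserstein distance. For $h=f-\int f\,d\mu$, it gives
$$\operatorname{Ent}_\mu(h^2)\le2D\Big(\operatorname{Var}_\mu(f)\int|\nabla f|^2d\mu\Big)^{1/2}+\tfrac12kD^2\operatorname{Var}_\mu(f).$$
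Conclude with Rothaus' inequality $\operatorname{Ent}_\mu(f^2)\le\operatorname{Ent}_\mu(h^2)+2\operatorname{Var}_\mu(f)$ [2, Lemma 5.1.4]. ∎

Give each orbit its induced metric and normalized volume. Let $D_G$ be the supremum of the intrinsic diameters of the orbits. Let $c_G$ be the least constant such that $\operatorname{Ent}(f^2)\le2c_G\int|\nabla f|^2$ on every orbit. Neither depends on $F$ or $\beta$. Both are finite, because the maps $\gamma\mapsto\gamma x$ from $G$ onto the orbits are uniformly Lipschitz and send Haar measure to normalized volume.

P. Li [15] proved that a compact connected homogeneous Riemannian manifold of diameter $D$ has first non-zero Laplace eigenvalue at least $\pi^2/(4D^2)$. This applies to every orbit, whatever its curvature. If the orbits have non-negative Ricci curvature, Lemma 3.1 with $k=0$ then gives
$$c_G\le2D_G^2.\tag{3.1}$$

**Lemma 3.2 (Lifting).** *Under Assumption 1.1, suppose that $\mathrm{PI}(\kappa_0)$ and $\mathrm{LSI}(\alpha_0)$ hold for invariant functions. Then $\mathrm{PI}(\kappa)$ and $\mathrm{LSI}(\alpha)$ hold for all functions, with*
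$$\kappa=\min\Big\{\kappa_0,\frac{\pi^2}{4\beta D_G^2}\Big\},\qquad\frac1\alpha=\frac1{\alpha_0}+\beta c_G .$$

*Proof.* Let $\bar f(x)=\int_Gf(\gamma x)\,d\gamma$. Since $G$ preserves $\nu$ and $\mathcal E$, the splitting $f=\bar f+(f-\bar f)$ is orthogonal for both the variance and $\mathcal E$. The function $f-\bar f$ has mean zero on each orbit. Applying Li's bound on $Gx$ and integrating in $x$ gives
$$\|f-\bar f\|_2^2\le\frac{4\beta D_G^2}{\pi^2}\,\mathcal E(f-\bar f).$$
This proves the Poincaré inequality.

For the entropy, put $u=\overline{f^2}$. Then
$$\operatorname{Ent}_\nu(f^2)=\operatorname{Ent}_\nu(u)+\int\operatorname{Ent}_{Gx}(f^2)\,d\nu(x)\le\frac2{\alpha_0}\mathcal E(\sqrt u)+2\beta c_G\,\mathcal E(f).$$
By Cauchy–Schwarz, $|\nabla\sqrt u|^2\le\overline{|\nabla f|^2}$. Hence $\mathcal E(\sqrt u)\le\mathcal E(f)$. ∎

**Theorem 3.3 (Theorem 1.4, formal version).** *Suppose that Assumptions 1.1–1.3 hold, that the local minima form one orbit, and that $\beta\ge1000\beta_*$. Then $\mathrm{PI}(\kappa_\beta)$ holds for invariant functions. For all functions, $\mathrm{PI}(\kappa)$ and $\mathrm{LSI}(\alpha)$ hold with*
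$$\kappa=\min\Big\{\kappa_\beta,\frac{\pi^2}{4\beta D_G^2}\Big\},\qquad\frac1\alpha=\frac{2\beta A_2\operatorname{diam}(M)^2+3}\lambda+\beta c_G .$$
*If $X_0$ is uniform, the law $\rho_t$ of $X_t$ satisfies $\|\rho_t-\nu\|_{\rm TV}\le\frac12e^{(\beta\max F-\lambda t)/2}$.*

*Proof.* The first claim is Theorem 2.1 with $m=1$. Apply Lemma 3.1 to an invariant $f$, with $D=\operatorname{diam}(M)$, $c=2/(\beta\lambda)$ and $k=2\beta A_2\ge\beta A_2+R$. This gives
$$\operatorname{Ent}_\nu(f^2)\le\frac2\lambda\Big(2D\sqrt{\beta\lambda/2}+\beta A_2D^2+2\Big)\mathcal E(f)\le\frac2\lambda\big(2\beta A_2D^2+3\big)\mathcal E(f).$$
Lemma 3.2 now yields $\kappa$ and $\alpha$.

Finally, the density $d\rho_0/d\nu$ is invariant and bounded by $e^{\beta\max F}$. Therefore $\operatorname{Var}_\nu(d\rho_t/d\nu)\le e^{\beta\max F-2\kappa_\beta t}$, and Cauchy–Schwarz gives the last claim. ∎

## 4 Mixing in logarithmic time

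Let $P_t$ be the transition kernel of $X_t$, and let
$$t_{\rm mix}=\inf\Big\{t:\sup_x\|P_t(x,\cdot)-\nu\|_{\rm TV}\le\tfrac14\Big\}.$$
As usual, the distance is at most $2^{-j}$ after time $j\,t_{\rm mix}$.

**Theorem 4.1 (Theorem 1.6, formal version).** *There is a universal constant $k$ such that, under Assumption 1.5 and for all $\beta\ge\Lambda^kd$,*
$$t_{\rm mix}\le\Lambda^k(1+\max F)\log\beta .$$

In this section, $C$ denotes quantities bounded by a universal power of $\Lambda$, independent of $d$ and $\beta$. We set
$$\ell=1/\Lambda,\qquad\eta=\ell^2/20,\qquad T=2\Lambda\log\beta .$$
Finitely many times we will need $Cd/\beta$, $CT/\beta$ or $C/\sqrt\beta$ to be at most $1$. This holds once $k$ is large enough.

For $y\in\mathcal C$, write $H_y=H(y)$. Letting $x\to y$ in Assumption 1.5(b) shows that $H_y$ has no eigenvalue in $(-\ell,\ell)$. Thus $H_{x^*}\ge\ell$, and every other $H_y$ has a negative eigenvalue.

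### 4.1 A local model

**Lemma 4.2.** *There is a radius $r$, with $1/C\le r\le\ell^2/2$, such that the following holds. For each $y\in\mathcal C$ there is an equation*
$$dZ_t=\big(-H_yZ_t+e(Z_t)\big)dt+\Sigma(Z_t)\,dW_t$$
*on $T_yM=\mathbb R^d$ for which $\exp_y(Z_t)$ is the Langevin diffusion up to the time $\sigma=\inf\{t:|Z_t|\ge r\}$. Its coefficients satisfy $e(0)=0$ and, on all of $\mathbb R^d$,*
$$|e(z)-e(z')|\le\eta|z-z'|,\qquad\frac1\beta\le\Sigma\Sigma^{\mathsf T}\le\frac4\beta,\qquad\|\Sigma(z)-\Sigma(z')\|^2\le\frac C\beta|z-z'|^2 .$$
*Its transition kernels satisfy*
$$\|Q_t(z,\cdot)-Q_t(z',\cdot)\|_{\rm TV}\le C\sqrt\beta\,|z-z'|\qquad(t\ge1).\tag{4.1}$$

*Proof.* On $\{|z|\le\ell/2\}$ we have $\frac12\le g(z)\le\frac32$. So $\exp_y$ is a local diffeomorphism there, and paths can be lifted; injectivity is not needed. Let $\Gamma$ be the Christoffel symbols, viewed as a bilinear map, and let $Y$ be the coordinate vector of $\nabla F$. The lifted generator has diffusion coefficient $\sqrt{2/\beta}\,g^{-1/2}$ and drift $-Y-\beta^{-1}\gamma$, where
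$$\gamma=\sum_{i=1}^d\Gamma(g^{-1/2}e_i,g^{-1/2}e_i).$$

By Assumption 1.5(c), the maps $\Gamma$ and $g^{-1/2}$ and their derivatives in unit directions have operator norm at most $C$. Hence $\|D\gamma\|\le Cd$. Also $\gamma(0)=0$, since the coordinates are normal.

The coordinate matrix of the endomorphism $H$ obeys $\partial_vH=\nabla_vH-[\Gamma(v,\cdot),H]$, so $\|H(z)-H_y\|\le C|z|$. Moreover $\partial_vY=Hv-\Gamma(v,Y)$ and $|Y|\le C|z|$. The drift is therefore $-H_yz+e_0(z)$, with
$$e_0(0)=0,\qquad\|De_0(z)\|\le C(|z|+d/\beta).$$
Choose $r$, and then $k$, so that the last bound is at most $\eta$ for $|z|\le2r$.

Let $\varpi$ be a smooth radial 1-Lipschitz map from $\mathbb R^d$ into $\{|z|\le2r\}$, with bounded derivatives, which is the identity on $\{|z|\le r\}$. Then $e=e_0\circ\varpi$ and $\Sigma=\sqrt{2/\beta}\,g^{-1/2}\circ\varpi$ have the required properties.

For (4.1), let $J_t$ be the derivative of $Z_t$ with respect to $Z_0$. Itô's formula and $Cd/\beta\le\eta$ give $\mathbb E|J_tv|^2\le e^{3\Lambda t}|v|^2$. For uniformly elliptic equations whose coefficients are smooth with bounded derivatives, the Bismut–Elworthy–Li formula [8] states that
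$$\partial_vQ_tf(z)=\mathbb E\Big[f(Z_t)\,\frac1t\int_0^t\langle\Sigma(Z_u)^{-1}J_uv,dW_u\rangle\Big]$$
for bounded $f$ with bounded derivative. At $t=\ell$, the right side is at most $C\sqrt\beta\,|v|\sup|f|$. Since total variation distance does not increase with $t$, (4.1) follows. ∎

If two solutions are driven by the same $W$, their difference $\xi$ satisfies
$$d\xi=(-H_y\xi+a)\,dt+N\,dW,\qquad|a|\le\eta|\xi|,\quad\|N\|^2\le\frac C\beta|\xi|^2,\quad|N|^2\le\eta|\xi|^2 .\tag{4.2}$$
The last bound uses $|N|^2\le d\|N\|^2$.

We also need an elementary estimate. Let $Y_t$ be a real Itô process with $Y_0\le y_0$. Suppose that, up to a stopping time $\tau$, its drift is non-positive whenever $Y_t>y_0$ and its quadratic variation grows at rate at most $v$. Itô's formula and Fatou's lemma then give
$$\mathbb E(Y_\tau-y_0)_+^2\le v\,\mathbb E\tau .\tag{4.3}$$

### 4.2 Crossing a saddle

The exit time is bounded by showing that two nearby coupled copies cannot both remain near the saddle. This idea is due to Jin, Ge, Netrapalli, Kakade and Jordan [12], in the context of perturbed gradient descent. Here a cone estimate makes it work in a ball whose radius is independent of $d$ and $\beta$. Put $r_0=\ell r/10$.

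**Lemma 4.3.** *Let $y\in\mathcal C\setminus\{x^*\}$ and $|Z_0|\le r_0$. Then*
$$\mathbb E\sigma\le3T,\qquad\mathbb EF(\exp_yZ_\sigma)\le F(\exp_yZ_0)-\ell r^2/4 .$$

*Proof.* The subscripts $-$ and $+$ denote components in the negative and positive spectral subspaces of $H_y$.

*First step: separation.* Start two solutions at an arbitrary point $z$ and at $z'=z+v/\beta$, where $v$ is a unit vector in the negative subspace. Put $p=|\xi_-|^2$ and $q=|\xi_+|^2$, and let $\zeta$ be the first time that $q=p$.

Before $\zeta$ we have $|\xi|^2\le2p$. By (4.2), the drift of $p$ is at least $(2\ell-3\eta)p$, and the drift of $q$ is at most $-2\ell q+6\eta p$. Both quadratic variations grow at rate at most $Cp^2/\beta$. Hence
$$\operatorname{drift}(\log p)\ge2\ell-3\eta-\frac C\beta\ge\ell,\qquad\operatorname{drift}(q/p)\le-2\ell\,\frac qp+6\eta+\frac C\beta,$$
and the quadratic variations of $\log p$ and $q/p$ grow at rate at most $C/\beta$. In particular $p$ cannot reach $0$, so $q/p=1$ at time $\zeta$ if $\zeta<\infty$.

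The drift of $q/p$ is negative when $q/p>\frac12$. So (4.3) gives $\mathbb P(\zeta\le T)\le CT/\beta$. By Chebyshev's inequality, the martingale part of $\log p$ at time $T\wedge\zeta$ is below $-1$ with probability at most $CT/\beta$. Thus, with probability at least $\frac78$,
$$|\xi_T|^2\ge\beta^{-2}e^{\ell T-1}=e^{-1}>4r^2 .$$

*Second step: exit time.* Let $\mathbb B$ be the closed ball of radius $r$ about $0$. The first step gives
$$Q_T(z,\mathbb B)+Q_T(z',\mathbb B)\le\tfrac98.$$
By (4.1), the two terms differ by at most $C/\sqrt\beta\le\frac18$. So $Q_T(z,\mathbb B)\le\frac58$ for every $z$. The Markov property yields $\mathbb P(\sigma>jT)\le(5/8)^j$, and hence $\mathbb E\sigma\le3T$.

*Third step: energy.* Before $\sigma$, the process $Y=|Z_+|^2$ has drift at most
$$-2\ell Y+2\eta r\sqrt Y+4d/\beta.$$
Since $2\eta r=\ell r_0$, this is non-positive for $Y\ge r_0^2$. The quadratic variation of $Y$ grows at rate at most $16r^2/\beta$. By (4.3), $\mathbb E(Y_\sigma-r_0^2)_+^2\le48r^2T/\beta\le r_0^4$, so $\mathbb EY_\sigma\le2r_0^2$.

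Taylor's formula along geodesics from $y$ gives
$$F(\exp_yZ_\sigma)\le F(y)-\frac{\ell r^2}2+\Lambda Y_\sigma+\frac{\Lambda r^3}6,\qquad F(\exp_yZ_0)\ge F(y)-\frac{\Lambda r_0^2}2 .$$
The expected change of $F$ is therefore at most $\ell r^2\big(-\frac12+\frac1{40}+\frac1{12}\big)\le-\ell r^2/4$. ∎

### 4.3 Proof of Theorem 4.1

Let $V$ and $V_*$ be the closed $r_0$-neighborhoods of $\mathcal C$ and of $x^*$.

*First step: reaching the minimum.* We divide the trajectory into stages, stopping as soon as a stage would begin in $V_*$.

- From a point outside $V$, run until $V$ is hit. During this stage, $\mathrm LF\le d\Lambda/\beta-\ell^2r_0^2\le-\ell^2r_0^2/2$.
- From a point of $V\setminus V_*$, written as $\exp_yz$ with $y\ne x^*$ and $|z|\le r_0$, run until the time $\sigma$ of Lemma 4.3.

Condition on the past at the start of a stage. The expected duration of the stage is at most $CT$ times its expected decrease of $F$. This follows from Dynkin's formula for the first kind and from Lemma 4.3 for the second.

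These expected decreases are non-negative, and their total expectation is at most $\max F$. Each stage of the second kind contributes at least $\ell r^2/4$, and no two stages of the first kind are consecutive. So the procedure ends almost surely, at a stopping time $\tau$ with
$$X_\tau\in V_*,\qquad\mathbb E\tau\le CT\max F .\tag{4.4}$$

*Second step: forgetting the initial point.* Take $y=x^*$ and $|z|,|z'|\le r_0$. Since $H_y\ge\ell$, (4.2) gives $\mathbb E|\xi_T|^2\le e^{-\ell T}=\beta^{-2}$. By (4.1),
$$\|Q_{T+1}(z,\cdot)-Q_{T+1}(z',\cdot)\|_{\rm TV}\le C/\sqrt\beta .$$
The drift of $|Z|^2$ is at most $-\ell|Z|^2+4d/\beta$, which is non-positive for $|Z|\ge r_0$. So (4.3) gives $\mathbb P(\sigma\le T+1)\le CT/\beta$ for both starting points. Consequently,
$$\|P_{T+1}(x,\cdot)-P_{T+1}(x',\cdot)\|_{\rm TV}\le\tfrac1{16}\qquad(x,x'\in V_*).\tag{4.5}$$

*Third step: comparison with $\nu$.* A point where $|\nabla F|<\ell r_0$ lies within $r_0$ of some $y\in\mathcal C$. There, $\lambda_{\min}(H)$ differs from $\lambda_{\min}(H_y)$ by at most $\Lambda r_0\le\ell/2$. So Assumption 1.3 holds for the trivial group with $(\varepsilon,\lambda)=(\ell r_0,\ell/2)$. The only well lies in $V_*$, and $\beta_*\le Cd$. Theorem 2.1 then gives $\nu(V_*)\ge\frac{15}{16}$.

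Since $\nu$ is stationary, (4.5) implies $\|P_t(x,\cdot)-\nu\|_{\rm TV}\le\frac18$ for all $x\in V_*$ and $t\ge T+1$. For arbitrary $x$, the strong Markov property at $\tau$ yields
$$\|P_{t+T+1}(x,\cdot)-\nu\|_{\rm TV}\le\mathbb P(\tau>t)+\tfrac18 .$$
By (4.4) and Markov's inequality, the right side is at most $\frac14$ for $t=8CT\max F$. ∎

## 5 Rapid mixing through Riemannian submersions

The formal main theorem of [6, Section 5] includes the following hypotheses.

- $G$ acts freely, with totally geodesic fibers of non-negative Ricci curvature and diameter $\operatorname{diam}(G)$.
- $M/G$ is a symmetric space of dimension $n$, whose curvature components in normal coordinates are bounded by $\mathbf K\ge1$. In particular $|\sec|\le\mathbf K$.
- The projected function $\tilde F$ has gradient and Hessian with Lipschitz constants $A_2,A_3\ge1$. Its critical set $\tilde{\mathcal C}$ is finite, and $|\nabla\tilde F|\ge C_{\tilde F}\operatorname{dist}(\cdot,\tilde{\mathcal C})$ with $C_{\tilde F}\le1$.
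- $\lambda_{\min}(\nabla^2\tilde F)$ is at least $\lambda_*$ at the unique minimum, and at most $-\lambda_*$ at all other critical points.

**Corollary 5.1.** *Under these hypotheses, suppose that*
$$\beta\ge16000\,n\left(\frac{A_2^2A_3^2}{C_{\tilde F}^2\lambda_*^3}+\frac{\mathbf K}{\lambda_*}\right).$$
*Then the Gibbs measure on $M/G$ satisfies $\mathrm{PI}(3\lambda_*/10)$ and $\mathrm{LSI}(\tilde\alpha)$, and the one on $M$ satisfies $\mathrm{LSI}(\alpha)$, where*
$$\frac1{\tilde\alpha}=\frac{4\beta A_2\operatorname{diam}(M/G)^2+6}{\lambda_*},\qquad\frac1\alpha=\frac1{\tilde\alpha}+2\beta\operatorname{diam}(G)^2 .$$
*This part requires neither that $M/G$ be symmetric nor that $\tilde{\mathcal C}$ be finite.*

*Furthermore, let $\Lambda=c\max\{A_2,A_3,\mathbf K,1/C_{\tilde F}\}$ for a suitable universal $c$, and let $\beta\ge\Lambda^kn$. Then the total variation distance to equilibrium is at most $2^{-j}$ after time $j\Lambda^k(1+\max F)\log\beta$. This holds on $M/G$ from any initial law, and on $M$ from any invariant initial law, including the uniform one.*

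*Proof.* Where $|\nabla\tilde F|<C_{\tilde F}\lambda_*/(2A_3)$, there is a critical point within distance $\lambda_*/(2A_3)$. The function $\lambda_{\min}(\nabla^2\tilde F)$ is $A_3$-Lipschitz. So Assumptions 1.1–1.3 hold on $M/G$ for the trivial group, with
$$\lambda=\lambda_*/2,\qquad\varepsilon=C_{\tilde F}\lambda_*/(2A_3),\qquad K=\mathbf K,\qquad R=n\mathbf K .$$
Theorem 3.3 gives both inequalities on $M/G$.

Totally geodesic fibers all have the same volume. Hence invariant functions on $M$ and functions on $M/G$ have the same Gibbs integrals and Dirichlet forms. Lemma 3.2 and (3.1) give the inequality on $M$.

For the second part we check Assumption 1.5(c). On a symmetric space, the Jacobi equation gives
$$g(z)=\sum_{j\ge0}\frac{(-1)^j2^{2j+1}}{(2j+2)!}\,\mathcal J_z^{\,j},\qquad\mathcal J_z=\mathcal R(\cdot,z)z .$$
The symmetric matrix $\mathcal J_z$ is quadratic in $z$, with $\|\mathcal J_z\|\le\mathbf K|z|^2$. By polarization, its first and second derivatives in unit directions are bounded by $2\mathbf K|z|$ and $2\mathbf K$. Differentiating the series shows that those of $g$ are bounded by a universal multiple of $\mathbf K$ for $|z|\le\mathbf K^{-1/2}$. So Theorem 4.1 applies on $M/G$.

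Finally, an invariant law on $M$ remains invariant, and projects to the law of the diffusion on $M/G$. Projection preserves the total variation distance between invariant measures. ∎

## 6 Examples and optimality

### 6.1 The threshold is linear in the dimension

A benign energy landscape can hide an entropic barrier when $\beta$ is of order $d$. The mechanism below is the one familiar from tensor PCA [4].

**Proposition 6.1.** *On the unit sphere $\mathbb S^d$, $d\ge3$, let $F=\varphi(1)-\varphi(x_1)$ with $\varphi(t)=t^3+t/20$. With the trivial group, Assumptions 1.1–1.3 and 1.5 and the hypotheses of Section 5 hold with constants independent of $d$. Yet at $\beta=d-2$ the spectral gap is at most $Ce^{-cd}$, for universal $C,c>0$.*

*Proof.* Since $\varphi'\ge\frac1{20}$, the only critical points are the two poles, and $|\nabla F|\ge\operatorname{dist}(\cdot,\mathcal C)/(10\pi)$. From $\nabla^2x_1=-x_1g$ we get
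$$H=x_1\varphi'(x_1)\,g-\varphi''(x_1)\,dx_1\otimes dx_1 .$$
So $A_2$ and $A_3$ are bounded by universal constants, and $H=\pm\frac{61}{20}g$ at the poles. The assumptions follow as in Section 5, with $K=1$ and $R=0$.

At $\beta=d-2$, the density of $x_1$ under $\nu$ is proportional to $e^{(d-2)\psi}$, where $\psi(t)=\varphi(t)+\frac12\log(1-t^2)$. We have
$$\psi'(\tfrac14)=\tfrac{19}{80}-\tfrac4{15}<0,\qquad\psi'(\tfrac23)=\tfrac{83}{60}-\tfrac65>0 .$$
The minimum of $\psi$ on $[\frac14,\frac23]$ is therefore strictly below both endpoint values. So there are fixed intervals $I_-<I_0<I_+$ and $c>0$ with $\inf_{I_\pm}\psi\ge\sup_{I_0}\psi+c$.

Let $f$ be the function of $x_1$ that is $-1$ to the left of $I_0$, is $1$ to its right, and is affine on $I_0$. Then
$$\mathcal E(f)\le C\,\nu(x_1\in I_0)\le Ce^{-cd}\min_\pm\nu(x_1\in I_\pm)\le Ce^{-cd}\operatorname{Var}_\nu(f).\qquad∎$$

Thus none of Theorems 2.1, 3.3 and 4.1 can hold with a threshold $o(d)$.

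### 6.2 The rates are sharp

Here $M$ and $F$ are fixed and $\beta\to\infty$.

**Spectral gap.** Take $F=1-x_1$ on $\mathbb S^d$. For every $\varepsilon\in(0,1)$, Assumption 1.3 holds with $\lambda=\sqrt{1-\varepsilon^2}$. Integration by parts along the rotation field $x_1\partial_2-x_2\partial_1$ gives $\beta\int x_2^2\,d\nu=\int x_1\,d\nu$. Testing with $x_2$ bounds the gap by $1/\int x_1\,d\nu$, which tends to $1$. So the leading term $\lambda$ of $\kappa_\beta$ cannot be multiplied by any constant larger than $1$.

**Log-Sobolev constant.** Let $F$ be any non-constant potential, and test with the invariant function $f=e^{\beta F}$. Let $\mu$ be the probability measure proportional to $e^{\beta F}d\mathrm{Vol}$. Then
$$\frac{\mathcal E(f)}{\|f\|_2^2}=\beta\int|\nabla F|^2d\mu=-\int\Delta F\,d\mu\le dA_2,$$
while Laplace's principle gives
$$\frac{\operatorname{Ent}_\nu(f^2)}{\|f\|_2^2}=2\beta\int F\,d\mu+\log\frac{\int e^{-\beta F}d\mathrm{Vol}}{\int e^{\beta F}d\mathrm{Vol}}=(1+o(1))\,\beta\max F .$$
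Hence $1/\alpha\ge(1-o(1))\,\beta\max F/(2dA_2)$. This is consistent with [7], where a bounded inverse constant is tied to a global Polyak–Łojasiewicz inequality.

**Mixing time.** Suppose that Assumption 1.5 holds and $X_0$ is uniform. The density of $X_t$ with respect to volume solves
$$\partial_t\rho=\beta^{-1}\Delta\rho+\langle\nabla F,\nabla\rho\rangle+\rho\,\Delta F .$$
By the maximum principle, it is at most $e^{dA_2t}/\mathrm{Vol}(M)$. The ball of radius $\beta^{-1/3}$ about $x^*$ has volume $O(\beta^{-d/3})$, and its $\nu$-measure tends to $1$. Therefore $\|\rho_t-\nu\|_{\rm TV}\to1$ at $t=\log\beta/(4A_2)$. The order $\log\beta$ in Theorem 4.1 is thus optimal even from the uniform distribution. The same time scale appears for a single attracting equilibrium in [5].
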